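\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem*{ann}{Assumption $\mathcal{T}(\beta)$}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\begin{document}
\title{A short proof of the upper large deviations for\\
Branching Processes in Random Environment\\ with heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(Z_n:n\geq 0)$ be a branching process in an i.i.d.\ random environment, and suppose that the tail of $Z_1$ decays polynomially with exponent $\beta>1$. Bansaye and B\"oinghoff found the limit of $-\log\P(Z_n\geq e^{\theta n})/n$ under an additional bound on the offspring tails, uniform over the environments. We give a short proof of their theorem, which also shows that the uniform bound can be dropped. Both halves of the proof come from the law of large numbers for a large population followed during a fixed number of generations. Used in probability, it shows that the population can follow a favorable environment. Used in $L^p$, it gives a one-step inequality for $\E[Z_n^p]$. A supporting line of the rate function matches the two estimates. All $\beta>1$ and all regimes of the process are treated at once.
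\end{abstract}

\section{Introduction}
In a branching process in random environment (BPRE), all the individuals of a generation share one offspring law, and this law is drawn afresh at each generation. The model goes back to \cite{SW,AK}. Such a population may become unusually large because the environment has been favorable, or because some individual had a huge family. In the subcritical case it also has to pay for staying alive.

Upper large deviations were studied in \cite{Koz} for geometric offspring laws, in \cite{BBer} for processes which cannot die out, and in \cite{BK} for laws with geometrically bounded tails. Bansaye and B\"oinghoff \cite{BB} obtained the rate function for polynomial tails, where all three effects compete. The main part of their proof is a tail estimate for $Z_n$ given the environment. It rests on generating functions and Tauberian bounds, and for $\beta>2$ on an induction over higher derivatives. The other part uses a change of measure, the Paley--Zygmund inequality and a limit theorem for supercritical BPREs.

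Later, Huang and Liu \cite{HL} derived large deviations for supercritical processes from the asymptotics of $\E[Z_n^p]$. Buraczewski and Dyszewski \cite{BD} and Shklyaev \cite{Sh1,Sh2} obtained sharp asymptotics in certain ranges of $\theta$. These works do not treat deviations driven by one huge family, and we know of no proof of the whole theorem of \cite{BB} besides the original one. The proof below uses none of these results. Apart from elementary probability, it needs only Cram\'er's theorem and Legendre duality on the real line.

\medskip
We now fix the model. Let $f$ be a random probability generating function whose mean $m:=f'(1)$ lies in $(0,\infty)$ a.s. The environment $\Pi=(f_1,f_2,\ldots)$ consists of i.i.d.\ copies of $f$. Given $\Pi$, the $Z_n$ individuals of generation $n$ have independent numbers of children with generating function $f_{n+1}$. We write $\P_k$ for the law of the process started from $k$ individuals, averaged over the environment, and $\P=\P_1$. Under these laws $Z$ is a time-homogeneous Markov chain.

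Following a single individual of generation $n$ shows that $\P(Z_{n+l}>0)\geq \P(Z_n>0)\P(Z_l>0)$. By Fekete's lemma, the \textbf{cost of survival}
\begin{equation}\label{gamma}
\gamma:=\lim_{n\to\infty}-\frac1n\log\P(Z_n>0)
\quad\text{exists in $[0,\infty)$, and}\quad
\P(Z_n>0)\leq e^{-\gamma n}\quad(n\geq0).
\end{equation}

The \textbf{associated random walk} is $S_n:=\sum_{i=1}^n\log f_i'(1)$, so that $\E[Z_n\,|\,\Pi]=e^{S_n}$. Put
$$\phi(\lambda):=\log\E[m^\lambda]\quad(\lambda\geq0),\qquad
\Lambda(x):=\sup_{\lambda\geq0}\{\lambda x-\phi(\lambda)\}\quad(x\in\R).$$
The function $\Lambda$ is convex with values in $[0,\infty]$. It is bounded near $-\infty$, because $\Lambda(x)\leq-\log\P(S_1\geq x)$. Cram\'er's theorem, in the form proved in \cite{CP} for arbitrary i.i.d.\ real increments, says that
\begin{equation}\label{cramer}
\lim_{r\to\infty}-\frac1r\log\P(S_r\geq xr)=\Lambda(x)\qquad(x\in\R).
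\end{equation}

Finally, let $Z^{(1)},Z^{(2)},\ldots$ be processes which start from one individual each and evolve independently in the same environment $\Pi$. For fixed $r$, the strong law of large numbers, applied conditionally on $\Pi$, gives
\begin{equation}\label{lln}
A_{k,r}:=\frac{Z_r^{(1)}+\cdots+Z_r^{(k)}}{k}\ \stackrel{k\to\infty}{\longrightarrow}\ e^{S_r}\quad\text{a.s.}
\end{equation}
Note that $A_{k,r}$ has the law of $Z_r/k$ under $\P_k$.

\section{Main results and interpretation}
Our only hypothesis concerns the law of $Z_1$ after averaging over the environment.

\begin{ann}
We have $\beta\in(1,\infty)$ and $\log\P(Z_1>z)/\log z\to-\beta$ as $z\to\infty$.
\end{ann}

The rate function of \cite{BB} is
\begin{equation}\label{psi}
\psi(\theta):=\inf_{t\in[0,1],\ s\in[0,\theta]}
\Big\{t\gamma+\beta s+(1-t)\Lambda\Big(\frac{\theta-s}{1-t}\Big)\Big\}\qquad(\theta\geq0).
\end{equation}
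For $t=1$ the last term is read as $0$ if $s=\theta$ and as $+\infty$ otherwise, in agreement with the Galton--Watson examples of \cite{BB}.

\begin{theo}\label{main}
Under $\mathcal{T}(\beta)$, for every $\theta\geq0$,
$$\lim_{n\to\infty}-\frac1n\log\P(Z_n\geq e^{\theta n})=\psi(\theta).$$
\end{theo}

As in \cite{BB}, the words ``upper bound'' and ``lower bound'' refer to $-\frac1n\log\P(Z_n\geq e^{\theta n})$. The two bounds are proved in Sections \ref{sup} and \ref{slow}, and the convexity argument which links them is in the Appendix.

\medskip
\textbf{Remark.} Theorem 1 of \cite{BB} has the same conclusion. It assumes $\mathcal{T}(\beta)$ and also the condition $\mathcal{H}(\beta)$: for some constant $d$ and all $z>0$,
$$\P(Z_1>z\ |\ f_1,\ Z_1>0)\leq d\,(f_1'(1)\wedge1)\,z^{-\beta}\quad\text{a.s.}$$
So Theorem \ref{main} contains that result. It is strictly more general, since $\mathcal{H}(\beta)$ forces $m\leq1+d/(\beta-1)$ a.s., whereas $\mathcal{T}(\beta)$ allows, for instance, Poisson offspring whose mean has a Pareto law of index $\beta$. The tail estimates given the environment and the corollary on light tails in \cite{BB} are separate statements, which we neither use nor reprove.

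\medskip
The proof also gives a second expression for the rate function. Let
$$\widehat\psi(\theta):=\sup_{0\leq p<\beta}\big\{p\theta-\max(\phi(p),-\gamma)\big\}.$$

\begin{cor}\label{dual}
Under $\mathcal{T}(\beta)$, we have $\psi(\theta)=\widehat\psi(\theta)$ for every $\theta\geq0$.
\end{cor}

\paragraph{Path interpretation of the rate function.}
Formula (\ref{psi}) describes the following scenario, taken from \cite{BB}. The population survives for $tn$ generations, one individual then has $e^{sn}$ children, and the environment makes their progeny grow at some rate $x$ during the remaining time. Accordingly, we call \emph{strategy} a triple $(t,s,x)\in[0,1]\times[0,\infty)\times\R$ with $\Lambda(x)<\infty$. Its \emph{height} and \emph{cost} are
$$s+(1-t)x\qquad\text{and}\qquad t\gamma+\beta s+(1-t)\Lambda(x).$$
For $\theta\in\R$, we set
$$\Psi(\theta):=\inf\{\text{costs of the strategies of height }\theta\}.$$
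For $\theta\geq0$, $\psi(\theta)$ is the same infimum restricted to $s\leq\theta$, so $\Psi(\theta)\leq\psi(\theta)$. Thus $\Psi$ also lets the population jump above its target and then shrink. This turns out to be of no advantage, but it gives a convex function on the whole line, to which Legendre duality applies directly.

\paragraph{Origin of the arguments.}
That a large population follows its environment is a familiar principle, used for instance in \cite{BBer}. Here we need it only over blocks of fixed length. Bounding the deviations by moments of $Z_n$ is the approach of \cite{HL}. The closest result to our Proposition \ref{moments} is in \cite[Section 3.1]{BD}, where $\E[Z_n^p]$ is bounded for $p\geq1$ by $\max(\E[m^p],\E[m])^n$ times a polynomial factor. That proof also iterates a one-step inequality, with an error term controlled by the Marcinkiewicz--Zygmund inequality and an induction over dyadic ranges of $p$. We use instead a drift inequality of Foster--Lyapunov type (see \cite{MT}), whose error term is a multiple of $\P(Z_n>0)$. This brings in $\gamma$ by its very definition, so we never have to compute it. The convexity computation in the Appendix is the one made for $\psi$ in \cite{BB}.

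\section{Proof of the upper bound of Theorem 1}\label{sup}
We show that every strategy can be carried out at its cost. Since $\Psi\leq\psi$, this proves the upper bound.

\begin{prop}\label{strategy}
Under $\mathcal{T}(\beta)$, for every $\theta\geq0$,
$$\limsup_{n\to\infty}-\frac1n\log\P(Z_n\geq e^{\theta n})\leq\Psi(\theta).$$
\end{prop}

\begin{proof}
Fix a strategy $(t,s,x)$ of height $\theta$, and $\eps>0$. By (\ref{cramer}), we can fix $r\geq1$ such that
$$\P(S_r\geq xr)>q:=e^{-r(\Lambda(x)+\eps)}.$$
On the event $\{S_r\geq xr\}$, (\ref{lln}) shows that a.s.\ $A_{k,r}\geq e^{(x-\eps)r}$ for all large $k$. By Fatou's lemma, there is $K\geq1$ such that
\begin{equation}\label{block}
\P_k\big(Z_r\geq ke^{(x-\eps)r}\big)\geq q\qquad(k\geq K).
\end{equation}

We split the $n$ generations into $l$ generations of survival, one generation for the jump, and $j$ blocks of length $r$, where
$$j:=\lfloor(1-t)(n-1)/r\rfloor,\qquad l:=n-1-jr.$$
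Then $jr=(1-t)n+O(1)$ and $l=tn+O(1)$. We ask the population to reach the levels
$$y_i:=\exp\big((s+2\eps)n+(x-\eps)ri\big)\qquad(0\leq i\leq j).$$
This sequence is monotone in $i$, with $\log y_0\geq2\eps n$ and $\log y_j\geq(\theta+\eps)n-O(1)$. So for $n$ large, all the $y_i$ exceed $K$, and $y_j\geq e^{\theta n}$. By (\ref{block}), a population of size at least $y_i$ has size at least $y_{i+1}$ after one more block with probability at least $q$. Moreover $\P_k(Z_1>y_0)\geq\P(Z_1>y_0)$ for $k\geq1$. The Markov property now gives
$$\P(Z_n\geq e^{\theta n})\ \geq\ \P(Z_l>0)\ \P(Z_1>y_0)\ q^{\,j}.$$
Using (\ref{gamma}) for the first factor and $\mathcal{T}(\beta)$ for the second, we get
$$\limsup_{n\to\infty}-\frac1n\log\P(Z_n\geq e^{\theta n})
\leq t\gamma+\beta(s+2\eps)+(1-t)(\Lambda(x)+\eps).$$
Let $\eps\to0$ and take the infimum over the strategies.
\end{proof}

\section{Proof of the lower bound of Theorem 1}\label{slow}
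The lower bound is Markov's inequality combined with the following moment estimate.

\begin{prop}\label{moments}
Assume $\mathcal{T}(\beta)$ and let $0<p<\beta$. Then $\phi(p)<\infty$, and for every $c>\max(\phi(p),-\gamma)$,
$$\sup_{n\geq0}\ e^{-cn}\,\E[Z_n^p]<\infty.$$
\end{prop}

\begin{proof}
Choose $p'$ with $\max(1,p)<p'<\beta$. By $\mathcal{T}(\beta)$, $\E[Z_1^{p'}]<\infty$, and by Minkowski's inequality, $\E[A_{k,1}^{p'}]\leq\E[Z_1^{p'}]$ for all $k\geq1$. Hence $(A_{k,1}^p:k\geq1)$ is uniformly integrable, and (\ref{lln}) gives
$$k^{-p}\,\E_k[Z_1^p]=\E[A_{k,1}^p]\ \stackrel{k\to\infty}{\longrightarrow}\ \E[m^p]=e^{\phi(p)}<\infty.$$
Since $c>\phi(p)$, the inequality $\E_k[Z_1^p]\leq e^ck^p$ fails for only finitely many $k$, and it holds for $k=0$. So there is a finite constant $C$ such that
$$\E_k[Z_1^p]\leq e^ck^p+C\,\mathbf{1}_{\{k>0\}}\qquad(k\geq0).$$
We apply this with $k=Z_n$. By the Markov property and (\ref{gamma}),
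$$\E[Z_{n+1}^p]\ \leq\ e^c\,\E[Z_n^p]+C\,\P(Z_n>0)\ \leq\ e^c\,\E[Z_n^p]+Ce^{-\gamma n}.$$
Thus $u_n:=e^{-cn}\E[Z_n^p]$ satisfies $u_0=1$ and $u_{n+1}\leq u_n+Ce^{-c}e^{-(c+\gamma)n}$. As $c+\gamma>0$, the sequence $(u_n)$ is bounded.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem \ref{main}]
For $p$ and $c$ as in Proposition \ref{moments},
$$\P(Z_n\geq e^{\theta n})\leq e^{-p\theta n}\,\E[Z_n^p]=O\big(e^{-(p\theta-c)n}\big).$$
Let $c$ decrease to $\max(\phi(p),-\gamma)$ and optimize over $p$. The value $p=0$ may be included, since it gives the trivial bound $0$. We obtain
\begin{equation}\label{low}
\liminf_{n\to\infty}-\frac1n\log\P(Z_n\geq e^{\theta n})\geq\widehat\psi(\theta).
\end{equation}
By Lemma \ref{convex} in the Appendix, $\widehat\psi(\theta)\geq\psi(\theta)$, and the theorem follows.
\end{proof}

\section{Proof of the corollary}
Theorem \ref{main} and (\ref{low}) give $\psi\geq\widehat\psi$, and Lemma \ref{convex} gives the reverse inequality.\qed

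\section{Appendix: characterization of the rate function}
We use two standard facts from convex analysis \cite[Theorems 23.4 and 12.2]{Roc}. A finite convex function on $\R$ has a supporting line at every point. A proper, lower semicontinuous convex function is the Legendre transform of its Legendre transform. The second fact applies to $\phi$, extended by $+\infty$ on $(-\infty,0)$, which is convex by H\"older's inequality and lower semicontinuous by Fatou's lemma. It reads
\begin{equation}\label{legendre}
\phi(p)=\sup_{y\in\R}\{py-\Lambda(y)\}\qquad(p\geq0).
\end{equation}

\begin{lemma}\label{convex}
Under $\mathcal{T}(\beta)$, we have $\psi(\theta)=\Psi(\theta)\leq\widehat\psi(\theta)$ for every $\theta\geq0$.
\end{lemma}

\begin{proof}
First, we check that $\psi(\theta)=\Psi(\theta)$. Proposition \ref{strategy} at $\theta=0$ says that every strategy of height $0$ costs at least $\gamma$. If $(t,s,x)$ has height $\theta$ and $s>\theta$, then $(t,s-\theta,x)$ has height $0$, so $(t,s,x)$ costs at least $\gamma+\beta\theta$. This is the value of (\ref{psi}) at $t=1$, $s=\theta$. Hence the restriction $s\leq\theta$ does not change the infimum.

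\medskip
Second, $\Psi$ is finite and convex on $\R$. It is nonnegative, and $(0,y-x,x)$ is a strategy of height $y$ when $x$ is negative enough. Given two strategies $(t_i,s_i,x_i)$ and weights $w_1,w_2>0$ with sum $1$, put
$$t=w_1t_1+w_2t_2,\qquad s=w_1s_1+w_2s_2,\qquad
x=\frac{w_1(1-t_1)x_1+w_2(1-t_2)x_2}{1-t},$$
with $x=x_1$ if $t=1$. The height of $(t,s,x)$ is the weighted average of the two heights. By convexity of $\Lambda$, its cost is at most the weighted average of the two costs.

\medskip
Finally, take a supporting line of $\Psi$ at $\theta$, that is, real numbers $p$ and $c$ with
$$p\theta-c=\Psi(\theta),\qquad py-c\leq\Psi(y)\quad(y\in\R).$$
We test it on two kinds of strategies.
\begin{itemize}
\item Those with $t=1$ give $py-c\leq\gamma+\beta y$ for all $y\geq0$. Hence $c\geq-\gamma$ and $p\leq\beta$.
\item Those with $t=s=0$ give $py-c\leq\Lambda(y)$ for all $y\in\R$. Hence $p\geq0$, as $\Lambda$ is bounded near $-\infty$, and then $c\geq\phi(p)$ by (\ref{legendre}).
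\end{itemize}
Since $p$ may equal $\beta$, we replace it by $up\in[0,\beta)$ with $0<u<1$. Jensen's inequality gives $\phi(up)\leq u\phi(p)\leq uc$, and also $-\gamma\leq-u\gamma\leq uc$. Therefore
$$\widehat\psi(\theta)\geq up\theta-uc=u\Psi(\theta),$$
and it remains to let $u\to1$.
\end{proof}

\end{document}
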